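\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{ques}[thmx]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\DD}{\mathfrak D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
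\newcommand{\PU}{\mathrm{PU}}

\begin{document}
\title[Holomorphic Higgs bundles over Teichm\"uller space]{Holomorphic Higgs bundles over Teichm\"uller space:\\ minimal rank, classification, and examples in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an irreducible representation of a closed surface group in $\PGL_r(\C)$. Non-abelian Hodge theory attaches to $\rho$ a stable Higgs bundle at every point of Teichm\"uller space. These Higgs bundles vary holomorphically when $\rho$ is unitary, and we ask in which ranks they can do so otherwise. First, we classify all non-unitary examples with $r\le4$, in every genus and degree. There are exactly twelve. They have genus two, rank four and odd degree, and they are indexed by the Weierstrass points and duality. Second, we construct examples in every rank $r\ge4$, so the minimal rank is four. As an application to the degree zero problem of Biswas--Heller--Heller, we show that there is no example in $\SL_4(\C)$, which was the first open case, and that there is one in $\SL_{12}(\C)$.
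\end{abstract}

\subjclass[2020]{14D20, 14D07, 32G15}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f:X\to\T_g$ be the universal curve over the Teichm\"uller space of a closed surface $\Sigma_g$ of genus $g\ge2$. On each fiber, the theorems of Donaldson, Corlette, Hitchin and Simpson \cite{Don,Cor,Hit,Sim88} match irreducible projective representations of $\pi_1(\Sigma_g)$ with stable trace-free Higgs bundles, the latter taken up to tensoring with a line bundle. The representation does not depend on the complex structure, but the Higgs bundle does. We use the following terminology.

\begin{setup}\label{setup}
Let $\rho:\pi_1(\Sigma_g)\to\PGL_r(\C)$ be irreducible, and let $(E_s,\theta_s)$ be its Higgs bundle on $X_s$ for $s\in\T_g$. The \textbf{degree} of $\rho$ is $\deg E_s$ modulo $r$. It vanishes exactly when $\rho$ lifts to $\SL_r(\C)$. We call $\rho$ \textbf{unitary} if it is conjugate into $\PU(r)$, and \textbf{holomorphic} if $(E_s,\theta_s)$ depends holomorphically on $s\in\T_g$ (see Definition~\ref{def:hol}).
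\end{setup}

A unitary representation is holomorphic. The problem of finding the other holomorphic representations was taken up, in degree zero, by Biswas--Heller--Heller \cite{BHH}. They showed that there are none in rank two, and that there are some in large rank. Hu--Sun--Zuo then excluded rank three; see \cite[\S1.3]{HSYZ} for an account of both results.

There is a parallel problem for variations of Hodge structure. Landesman--Litt \cite{LL} proved that a non-unitary local system which underlies a polarizable variation on an analytically general pointed curve of genus $g$ has rank at least $2\sqrt{g+1}$. On punctured spheres, Deroin--Tholozan \cite{DT} and Tholozan--Toulisse \cite{TT} found many local systems that underlie a variation for every complex structure. On closed surfaces, the smallest projective example we know in the literature is the Fibonacci representation of rank five in genus two, whose Hodge theory is studied by Deroin--Eyssidieux \cite{DE}.

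In this paper we determine the ranks in which non-unitary holomorphic representations exist, with arbitrary degree allowed, and we list all those of minimal rank.

\subsection{Classification in rank at most four}
Let $C$ be a curve of genus two and let $p\in C$. The line bundle $T_C(p)$ has degree $-1$ and $h^1(T_C(p))=2$. Form its universal extension
\begin{equation}\label{eq:Bp}
0\longrightarrow T_C(p)\longrightarrow B_p\longrightarrow H^1(T_C(p))\otimes\OO_C\longrightarrow0,
\end{equation}
that is, the extension whose connecting homomorphism is the identity. The inclusion $T_C\subset B_p$ defines a Higgs bundle of rank four and degree $-1$,
\begin{equation}\label{eq:model}
\mathcal E_p:=\bigl(\OO_C\oplus B_p,\ \ \theta:\OO_C\to B_p\otimes K_C\bigr).
\end{equation}

\begin{thmx}[=Theorem~\ref{thm:classification}]\label{thmA}
Let $g\ge2$ and $r\le4$, and fix a fiber $C$ of $f$. A non-unitary irreducible representation $\rho$ is holomorphic if and only if $g=2$, $r=4$, and its Higgs bundle on $C$ is, up to a line bundle twist, $\mathcal E_w$ or its dual for a Weierstrass point $w\in C$. There are exactly twelve such representations up to conjugacy.
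\end{thmx}

No Hodge structure, nilpotence or finiteness of the mapping class group orbit is assumed here. The proof uses the absolute lifting theorem of Hu--Shi--Zuo \cite{HShZ}, which produces a commuting family of endomorphisms parametrized by $T_X|_C$. We bound its rank from below by a count of sections similar to that of \cite{LL}. We then control its multiplication by evaluating quadratic forms on Schiffer variations. This leaves the one-parameter family \eqref{eq:model} and its dual, and Hubbard's theorem on sections of the universal curve \cite{Hub} selects the Weierstrass points.

\subsection{Existence in every rank at least four}
The bundles $\mathcal E_w$ are the first terms of an infinite series.

\begin{thmx}[=Theorem~\ref{thm:existence}]\label{thmB}
For every $r\ge4$ there is a non-unitary irreducible holomorphic representation $\pi_1(\Sigma_2)\to\PU(1,r-1)$ of degree $-1$. Hence non-unitary irreducible holomorphic representations exist in rank $r$ if and only if $r\ge4$.
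\end{thmx}

For the proof, we deform an equivariant holomorphic map to the complex ball. The hyperelliptic involution acts trivially on $\T_2$, so the obstructions are invariant under it. We choose the normal bundle to have no invariant cohomology.

These representations lift to variations of Hodge structure on the once-punctured curve, with scalar local monodromy. Thus the Landesman--Litt bound, which reads $r\ge4$ when $g=2$, is sharp for pointed curves of genus two.

\subsection{Representations of degree zero}
Finally, we return to the setting of \cite{BHH}.

\begin{thmx}[=Theorem~\ref{thm:zero}]\label{thmC}
For every $g\ge2$, each irreducible holomorphic representation of $\pi_1(\Sigma_g)$ in $\SL_4(\C)$ is unitary. There is a non-unitary irreducible holomorphic representation of $\pi_1(\Sigma_2)$ in $\SL_{12}(\C)$.
\end{thmx}

We do not determine the minimal rank in degree zero. Our results place it between $5$ and $12$.

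\begin{ques}
Is every irreducible holomorphic representation in $\SL_r(\C)$ unitary when $r\le11$?
\end{ques}

\section{The absolute Higgs field along a fiber}\label{sec:lift}
We keep the notation of Setup~\ref{setup}. After extending the Higgs field to the total space, we restrict it to one fiber and prove two constraints on its image, Lemmas~\ref{lem:rank} and~\ref{lem:schiffer}.

\subsection{Absolute lifting in arbitrary degree}
Let $U\subset\T_g$ be a coordinate ball and $X_U=f^{-1}(U)$. Since $X_U$ retracts onto a fiber, the flat projective bundle of $\rho$ is $\mathbb P(E)$ for a smooth vector bundle $E$. Since $H^2(X_U,\OO)=0$, we may give $\det E$ a holomorphic structure, and we fix a Hermitian metric on it. Its Chern connection and the flat projective connection determine a connection $\nabla$ on $E$ with curvature $\kappa\cdot\id$, where $\kappa$ is a $(1,1)$-form.

On each fiber there is a unique harmonic metric with the prescribed determinant. By stability and the implicit function theorem, these form a smooth metric $h$ on $E$. Write
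\[
\nabla=D+\theta+\theta^*,\qquad \theta\in\mathcal A^{1,0}(X_U,\End_0E),
\]
where $D=D'+D''$ is unitary and $\End_0$ denotes trace-free endomorphisms. Projective flatness gives
\begin{equation}\label{eq:flat}
D'\theta=0,\qquad D''\theta+D'\theta^*=0,\qquad F_D^{0,2}=-\theta^*\wedge\theta^*.
\end{equation}
The Higgs bundle $(E_s,\theta_s)$ is the restriction of $(E,D'',\theta)$ to $X_s$. On $\End_0E_s$ we have the usual operators
\[
\DD''=D''+\ad\theta_s,\qquad \DD'=D'+\ad\theta_s^*.
\]

Choose local holomorphic coordinates $(z,s_1,\dots,s_{3g-3})$, with the $s_j$ pulled back from $U$, and write $\theta=P\,dz+\sum_jG_j\,ds_j$. The derivative of the fiberwise Higgs structure in the direction $\bar s_j$ is
\[
\chi_j:=[D_{\bar s_j},D_{\bar z}]\,d\bar z+(D_{\bar s_j}P)\,dz.
\]
This is a global one-form on each fiber. Indeed, it is the contraction of $F_D^{0,2}+D''\theta$ with a lift of $\partial/\partial\bar s_j$, and this two-form restricts to zero on the fibers. The class of $\chi_j$ modulo the image of $\DD''$ is the $\bar s_j$-derivative of the moduli point of $(E_s,\theta_s)$. The condition in Setup~\ref{setup} is therefore the following.

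\begin{defi}\label{def:hol}
The representation $\rho$ is \textbf{holomorphic} if every $\chi_j$ is $\DD''$-exact on every fiber.
\end{defi}

For flat bundles, the next statement is due to Hu--Shi--Zuo \cite[Theorem~A]{HShZ}, and it rests on the first-order theory of \cite{HSYZ}. We adapt their argument to projective representations.

\begin{prop}[Absolute lifting]\label{prop:lift}
The representation $\rho$ is holomorphic if and only if $\theta\wedge\theta=0$ and $D''\theta=0$ on every $X_U$. In that case $(E,D'',\theta)$ is a holomorphic Higgs bundle on $X_U$.
\end{prop}

\begin{proof}
If the two equations hold, then $F_D^{0,2}=0$ by \eqref{eq:flat}, and $\chi_j=0$.

Assume conversely that $\chi_j=\DD''a_j$ on a fiber. By \eqref{eq:flat}, locally
\[
\chi_j=[P^*,G_j^*]\,d\bar z+(D_zG_j^*)\,dz=\DD'G_j^*.
\]
Hence $\DD'\DD''a_j=0$. The K\"ahler identities \cite[\S1]{Sim92} and integration by parts give $\DD''a_j=0$. So $\chi_j=0$, and taking adjoints we obtain
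\begin{equation}\label{eq:mixed}
D_{\bar s_j}P=0,\qquad D_{\bar z}G_j=0,\qquad [P,G_j]=0.
\end{equation}

The only remaining components of $\theta\wedge\theta$ are the $[G_j,G_k]$, which are therefore globally defined on each fiber. By \eqref{eq:mixed} they are holomorphic and commute with $P$. They are trace-free, so stability forces them to vanish. Thus $\theta\wedge\theta=0$ and $F_D^{0,2}=0$.

Likewise, the only remaining components of $D''\theta$ are $c_{jk}=D_{\bar s_k}G_j$. They are globally defined on each fiber, trace-free, and satisfy
\[
D_{\bar z}c_{jk}=D_{\bar s_k}D_{\bar z}G_j=0,\qquad [P,c_{jk}]=D_{\bar s_k}[P,G_j]=0.
\]
Again they vanish by stability.
\end{proof}

\subsection{The image of the absolute Higgs field}\label{subsec:image}
Fix a fiber $C=X_s$, and put $N:=T_X|_C$ and $H:=H^1(T_C)$. The Kodaira--Spencer isomorphism identifies $T_s\T_g$ with $H$, so that
\begin{equation}\label{eq:N}
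0\longrightarrow T_C\longrightarrow N\longrightarrow H\otimes\OO_C\longrightarrow0
\end{equation}
has the identity as its connecting homomorphism. In particular $H^0(N)=0$.

Suppose that $\rho$ is holomorphic and non-unitary, so that $\theta_s\ne0$. Define
\[
\fa:=\operatorname{im}(\theta:N\to\End_0E_s),\qquad d:=\rank\fa,\qquad \delta:=-\deg\fa.
\]
By Proposition~\ref{prop:lift}, $\fa$ is a coherent sheaf of commuting endomorphisms. It contains $T_C$, embedded by $\theta_s$.

\begin{lem}\label{lem:negative}
Let $\fb\subset\End_0E_s$ be a coherent subsheaf commuting with $\theta_s$. Then $H^0(\fb)=0$ and $\deg\fb\le0$. If $\deg\fb=0$, then $\fb$ is polystable and commutes with $\theta_s^*$.
\end{lem}

\begin{proof}
The vanishing of $H^0(\fb)$ follows from stability. The saturation of $\fb$ is a Higgs subbundle of the harmonic bundle $(\End_0E_s,\ad\theta_s)$. Let $\Pi$ be the orthogonal projection onto it. By the Chern--Weil formula \cite[Lemma~3.2]{Sim88}, its degree is a negative multiple of
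\[
\|D''\Pi\|^2+\|[\ad\theta_s,\Pi]\|^2.
\]
Hence $\deg\fb\le0$. If equality holds, then $\fb$ is saturated, and $\Pi$ is parallel and commutes with $\ad\theta_s$. The adjoint of $\Pi\circ\ad\theta_s=0$ is $\ad\theta_s^*\circ\Pi=0$. Hitchin's equation now shows that $\fb$ is unitary flat, and so it is polystable.
\end{proof}

\begin{lem}\label{lem:rank}
We have $d\ge g+\delta$. If equality holds, then $\fa/T_C$ modulo torsion is a trivial bundle. Moreover, $d\ge g+1$.
\end{lem}

\begin{proof}
Put $M=\fa/T_C$, and let $M'$ be its quotient by torsion. The map $N\to\fa$ induces a surjection $H\otimes\OO_C\to M$. The composite $H\to H^0(M)\to H^1(T_C)$ is the identity, so $h^0(M)\ge3g-3$.

A globally generated bundle $M'$ of rank $m\ge1$ fits into an exact sequence
\[
0\to\OO_C^{m-1}\to M'\to\det M'\to0.
\]
On a curve of positive genus, a line bundle of degree $e>0$ has at most $e$ independent sections. Hence $h^0(M')\le m+\deg M'$, with equality only if $\deg M'=0$, in which case $M'$ is trivial. The same statement is obvious for $m=0$. Adding the length of the torsion, we find
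\[
3g-3\le h^0(M)\le(d-1)+(2g-2-\delta).
\]
This proves the first two assertions.

By Lemma~\ref{lem:negative} we have $\delta\ge0$. It remains to exclude the case $\delta=0$, $d=g$. There $\fa$ is polystable of degree zero and has a trivial quotient of rank $g-1>0$. This quotient is a direct summand, which contradicts $H^0(\fa)=0$.
\end{proof}

\subsection{Bilinear forms and Schiffer variations}
The second constraint involves only the extension \eqref{eq:N}.

\begin{lem}\label{lem:schiffer}
Let $\Lambda$ be a line bundle on $C$, and let $b:N\otimes N\to\Lambda$ be a morphism.
\begin{enumerate}
\item If $\deg\Lambda<0$, then $b=0$.
\item If $\Lambda=\OO_C$, then $b(T_C\otimes N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in C$, let $\xi_p$ span the kernel of $H\to H^1(T_C(p))$. Under Serre duality, it is evaluation of quadratic differentials at $p$. The constant section $\xi_p$ of $H\otimes\OO_C$ lifts to a section $v_p$ of $N+T_C(p)\subset N(p)$. Since $H^0(N)=0$, the section $v_p$ has a simple pole at $p$.

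Choose general points $p_1,\dots,p_{3g-2}$. Any $3g-3$ of the $\xi_{p_i}$ form a basis of $H$, so there is a relation $\sum c_i\xi_{p_i}=0$ with every $c_i\ne0$. Then $\tau:=\sum c_iv_{p_i}$ is a rational section of $T_C$ with exactly $3g-2$ simple poles. It is therefore nonzero, and it has $g$ zeros. It follows that the $v_{p_i}$ span the generic fiber of $N$.

For $p\ne q$ we have $b(v_p,v_q)\in H^0(\Lambda(p+q))$. In case (1), the bundles $\Lambda(p+q)$ have degree at most one and fill a surface in the Picard variety. The effective classes of that degree form a set of dimension at most one. So $b(v_p,v_q)=0$ for general $(p,q)$, and hence $b=0$.

In case (2), $b(v_p,v_q)$ is constant for general $(p,q)$, because $h^0(\OO_C(p+q))=1$. For general $q$, the function $b(\tau,v_q)$ is thus constant. It vanishes at the zeros of $\tau$, so it is identically zero. These $v_q$ span the generic fiber of $N$, and (2) follows.
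\end{proof}

\section{Classification in rank at most four}\label{sec:classification}
We now show that in small rank the constraints of Section~\ref{sec:lift} determine the Higgs bundle.

\begin{thm}\label{thm:classification}
In Setup~\ref{setup}, assume that $r\le4$ and that $\rho$ is non-unitary, and fix $0\in\T_g$. Then $\rho$ is holomorphic if and only if $g=2$, $r=4$, and $(E_0,\theta_0)$ is a line bundle twist of $\mathcal E_w$ or of its dual, for a Weierstrass point $w\in X_0$. There are exactly twelve such $\rho$ up to conjugacy.
\end{thm}

We use two classical results.

\begin{thm}[Schur, Jacobson {\cite{Jac}}]\label{thm:schur}
Let $V$ be a vector space of dimension $r$ over a field $k$ of characteristic zero. A commutative subalgebra of $\End V$ has dimension at most $\lfloor r^2/4\rfloor+1$. If $r=4$, one of dimension five equals $k\cdot\id\oplus\Hom(V/S,S)$ for a two-dimensional subspace $S\subset V$.
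\end{thm}

\begin{thm}[Hubbard {\cite{Hub}}]\label{thm:hubbard}
The only holomorphic sections of $X\to\T_2$ are the six Weierstrass sections.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
That the listed representations are holomorphic is shown in Theorem~\ref{thm:existence}, independently of this section. They are pairwise distinct: $w$ is the unique zero of the Higgs field, and $\mathcal E_w$ and its dual have degrees $-1$ and $1$ modulo $4$.

Assume now that $\rho$ is holomorphic. In Steps~1--4 we work on an arbitrary fiber $C=X_s$, in the notation of Section~\ref{subsec:image}. Let $k=\C(C)$, and let $A$ be the commutative $k$-algebra generated by the identity and the generic fiber $\fa_k$ of $\fa$. Lemma~\ref{lem:rank} and Theorem~\ref{thm:schur} give
\begin{equation}\label{eq:dims}
4\le g+2\le d+1\le\dim_kA\le\lfloor r^2/4\rfloor+1.
\end{equation}
Hence $r=4$.

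\medskip
\noindent\textbf{Step 1: there is no subbundle $S\subset E_s$ of rank two with $\fa\subset\Hom(E_s/S,S)$.}
Such an $S$ would be killed by $\theta_s$. By stability, $\Lambda:=\det S\otimes\det(E_s/S)^{-1}$ would have negative degree. The determinant is a nondegenerate $\Lambda$-valued quadratic form on the rank four bundle $\Hom(E_s/S,S)$. Its pullback to $N$ vanishes by Lemma~\ref{lem:schiffer}(1). So $\fa$ is isotropic and $d\le2$, contrary to \eqref{eq:dims}.

By Theorem~\ref{thm:schur}, this excludes $\dim_kA=5$. From \eqref{eq:dims} we conclude that
\[
g=2,\qquad d=3,\qquad A=k\cdot\id\oplus\,\fa_k.
\]

\medskip
\noindent\textbf{Step 2: the sheaf $\fa$ is a subbundle isomorphic to $B_p$ for some $p\in C$.}
Let $P\in\fa_k$ be the value of $\theta_s$ on a nonzero rational vector field. Lemma~\ref{lem:schiffer}(2), applied to $b(u,v)=\tr(\theta(u)\theta(v))$, shows that $\tr(Pa)=0$ for all $a\in\fa_k$. Since $\tr P=0$, the same holds for all $a\in A$. In particular $\tr P^j=0$ for all $j\ge1$, and $\theta_s$ is nilpotent.

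If the saturation of $\fa$ had degree zero, Lemma~\ref{lem:negative} would give $[\theta_s,\theta_s^*]=0$. A normal nilpotent endomorphism vanishes, so this is impossible. The saturation thus has degree at most $-1$. On the other hand $\delta\le d-g=1$. Hence $\fa$ is saturated, $\delta=1$, and equality holds in Lemma~\ref{lem:rank}.

The sheaf $\fa/T_C$ has degree one and is trivial modulo torsion. Its torsion therefore has length one, supported at a point $p$. We obtain
\[
0\longrightarrow T_C(p)\longrightarrow\fa\longrightarrow\OO_C^2\longrightarrow0.
\]
As $H^0(\fa)=0$, the connecting map $\C^2\to H^1(T_C(p))$ is injective, hence bijective. So $\fa\simeq B_p$, compatibly with the inclusions of $T_C$. Note that $p$ is the only zero of $\theta_s$.

\medskip
\noindent\textbf{Step 3: every element of $\fa$ is nilpotent.}
Fix $\xi\in H^0(\fa/T_C(p))=\C^2$. Two local lifts of $\xi$ to $\fa$ differ by a section of $T_C(p)$, which is nilpotent and commutes with both. The lifts therefore have the same characteristic polynomial and the same generalized eigenspaces. The coefficients of this polynomial are holomorphic functions on $C$, so they are constant.

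If there were two distinct eigenvalues, the spectral projectors would glue to a non-scalar holomorphic endomorphism of $(E_s,\theta_s)$, contradicting stability. So there is one eigenvalue, and it is zero because the trace vanishes. Thus $\fa_k$ is the nilradical of $A$. Since $\fa$ is saturated, it is closed under multiplication.

\medskip
\noindent\textbf{Step 4: we have $\fa=\Hom(E_s/S,S)$ for a subbundle $S$ of rank one or three.}
We first claim that $\fa^2=0$. Otherwise, let $\fb\subset\fa$ be the saturation of $\fa^2$, and let $\ell\ge2$ be maximal with $\fa^\ell\ne0$. Multiplication induces a nonzero morphism
\[
(\fa/\fb)^{\otimes\ell}\longrightarrow\fa.
\]
By Lemma~\ref{lem:app-stable}, every nonzero subsheaf of $\fa\simeq B_p$ has degree at most $-1$. Since $\deg\fa=-1$ and $\fb\ne0$, every quotient bundle of $\fa/\fb$ has nonnegative degree. Such a bundle on a complex curve is nef, and tensor powers and quotients of nef bundles are nef \cite{Har}. The image of our morphism is then a nonzero subsheaf of $\fa$ of nonnegative degree. This contradiction proves the claim.

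Let $S$ be the saturation of $\fa\cdot E_s$. Then $\fa\subset\Hom(E_s/S,S)$, and Step~1 shows that $\rank S\in\{1,3\}$. Both sides of the inclusion are subbundles of rank three, so they coincide.

\medskip
\noindent\textbf{Step 5: the Higgs bundle splits.}
We now let $s$ vary. At every $x\in X_U$, the image of $\theta:T_xX\to\End E_x$ is $\Hom(E_x/S_x,S_x)$. Hence $S_x$ is both the sum of the images and the intersection of the kernels of the $\theta(v)$, $v\in T_xX$. Its dimension is lower and upper semicontinuous, so it is constant on $X$, and $S$ is a holomorphic subbundle over $X_U$. Replacing $\rho$ by its dual if necessary, we may assume $\rank S=3$.

Let $\beta\in\mathcal A^{1,0}(\Hom(S,S^\perp))$ be the second fundamental form of $S$. In local frames, $\theta$ is a column of three pointwise independent $(1,0)$-forms $\theta_1,\theta_2,\theta_3$, and $\beta$ is a row $(\beta_1,\beta_2,\beta_3)$. The $\End S$-block of the equation $D'\theta=0$ in \eqref{eq:flat} reads
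\[
\theta_i\wedge\beta_j=0\qquad(1\le i,j\le3).
\]
This forces $\beta=0$. So $L:=S^\perp$ is a holomorphic line subbundle, and on each fiber $S\simeq L\otimes\fa$. By Step~2,
\[
(E_s,\theta_s)\simeq L|_{X_s}\otimes\mathcal E_{p(s)},
\]
where $p(s)$ is the unique zero of $\theta_s$.

\medskip
\noindent\textbf{Step 6: the point $p(s)$ is a Weierstrass point.}
By Proposition~\ref{prop:lift}, the zero set of the relative Higgs field is a closed analytic subset of $X$. It maps properly and bijectively onto the manifold $\T_2$. It is therefore the image of a holomorphic section $s\mapsto p(s)$, and Theorem~\ref{thm:hubbard} finishes the proof.
\end{proof}

\begin{rmk}
The mapping class group permutes the holomorphic representations, so these twelve have finite orbits. The hyperelliptic involution acts on the fiber of $\mathcal E_w$ trivially at $w$, and as a reflection at the other five Weierstrass points. These are the local data of the Jordan--Pochhammer system associated with the Deligne--Mostow weights $(\frac38,\frac38,\frac38,\frac38,\frac38,\frac18)$ of \cite{DM}. We make no use of this comparison.
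\end{rmk}

\section{Existence in genus two}\label{sec:existence}
In this section $g=2$ and $C=X_0$. The hyperelliptic involution $\iota$ acts on $X$ over the identity of $\T_2$. In particular, it acts trivially on $H^1(T_C)$. A superscript $\iota$ denotes the invariant part.

\begin{thm}\label{thm:existence}
For every $r\ge4$ there is a non-unitary irreducible holomorphic representation $\pi_1(\Sigma_2)\to\PU(1,r-1)$ of degree $-1$. For every Weierstrass point $w\in C$, the representations of $\mathcal E_w$ and of its dual are non-unitary, irreducible and holomorphic.
\end{thm}

We deduce this from the following criterion.

\begin{prop}\label{prop:criterion}
Let $B$ be an $\iota$-linearized bundle of rank $n$ on $C$, and let $T_C\to B$ be an equivariant morphism. Assume that the associated Higgs bundle $(\OO_C\oplus B,\theta)$ is stable and that $H^1(B)^\iota=0$. Then its representation $\rho$ takes values in $\PU(1,n)$ and is holomorphic.
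\end{prop}

\begin{proof}
The Higgs bundle is a stable system of Hodge bundles. By \cite{Sim88}, $\rho$ takes values in $\PU(1,n)$. Let $\mathcal B\to X$ be the associated flat bundle whose fiber is the complex $n$-ball. The summand $\OO_C$ gives a holomorphic section $\sigma_0$ of $\mathcal B|_C$ with normal bundle $B$. By uniqueness of the harmonic metric, the linearization lifts $\iota$ to an involution of the flat bundle $\mathcal B|_C$, inducing the given action on $B$. This lift extends to $\mathcal B$, because $X$ retracts equivariantly onto $C$.

The ball is a $\rho$-invariant totally geodesic subspace of $\PGL_{n+1}(\C)/\PU(n+1)$, and the nearest point projection onto it does not increase energy. Hence the harmonic metric on each $X_s$ is a section $\sigma_s$ of $\mathcal B|_{X_s}$. These sections depend smoothly on $s$, and they are $\iota$-invariant by uniqueness. Put
\[
Z:=\{s\in\T_2\mid\sigma_s\text{ is holomorphic}\}.
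\]
This set is closed and contains $0$. We show that it is open.

Let $s\in Z$, and let $B_s$ be the normal bundle of $\sigma_s$. The Higgs bundle of $\rho$ on $X_s$ is $\OO\oplus B_s$. Since it is stable and $B_s$ is killed by the Higgs field, we have $\deg B_s<0$ and $H^0(B_s)=0$. By the holomorphic Lefschetz formula, the number
\[
\dim H^0(B_s)^\iota-\dim H^1(B_s)^\iota
\]
depends only on the rank, the degree, and the action of $\iota$ on the fibers at the six fixed points. These data are the same as for $B$, since $\sigma_s$ varies continuously over $\T_2$. Therefore $H^1(B_s)^\iota=0$.

Consider a small extension $R'\to R$ of local Artin rings with kernel $J$, a map $\operatorname{Spec}R'\to\T_2$ centered at $s$, and an extension of $\sigma_s$ over $X_R$. Since $H^0(B_s)=0$, this extension is unique, hence $\iota$-invariant. The obstruction to extending it over $X_{R'}$ lies in $H^1(B_s)\otimes J$. By functoriality it is invariant, so it vanishes. Thus the relative Douady space of sections is \'etale over $\T_2$ at $\sigma_s$.

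It follows that $\sigma_s$ extends to a holomorphic section of $\mathcal B$ over $X_U$, for a neighborhood $U$ of $s$. Holomorphic sections are harmonic, so its restriction to each $X_t$ is $\sigma_t$. Hence $Z=\T_2$, and the $\sigma_s$ form a holomorphic section $\sigma$ over $X$.

Let $L\subset E$ be the line subbundle defined by $\sigma$ over a coordinate ball. Since $\sigma$ is holomorphic, $\theta$ takes values in $\Hom(L,L^\perp)$, and $D$ preserves $L$ and $L^\perp$. Then $\theta\wedge\theta=0$. In the identity $D''\theta+D'\theta^*=0$ the two terms lie in different blocks, so $D''\theta=0$. By Proposition~\ref{prop:lift}, $\rho$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix a Weierstrass point $w$, and put $V:=H^1(T_C(w))$. This is a quotient of $H^1(T_C)$, so $\iota$ acts trivially on it. By Lemma~\ref{lem:app-supply}, there are pairwise non-isomorphic, nontrivial, $\iota$-linearized stable bundles $W_j$ of degree zero and total rank $r-4$, with $H^1(W_j)^\iota=0$, together with nonzero classes
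\[
e_j\in H^1(W_j^\vee\otimes T_C(w))^\iota.
\]
The class of \eqref{eq:Bp} and the $e_j$ define an equivariant extension
\[
0\longrightarrow T_C(w)\longrightarrow B\longrightarrow W:=(V\otimes\OO_C)\oplus\bigoplus_jW_j\longrightarrow0.
\]
A stable summand of $W$ is either some $W_j$ or $\xi\otimes\OO_C$ with $0\ne\xi\in V$. The extension splits over none of them. By Lemma~\ref{lem:app-stable}, the Higgs bundle $\OO_C\oplus B$ is stable of rank $r$ and degree $-1$. Its Higgs field is nonzero, so its representation is irreducible and non-unitary.

The connecting map $H^0(W)\to H^1(T_C(w))$ is surjective, so $H^1(B)\simeq H^1(W)$. Since $H^1(\OO_C)^\iota=0$, we obtain $H^1(B)^\iota=0$, and Proposition~\ref{prop:criterion} applies. For $r=4$ we have $B=B_w$. Finally, the equations of Proposition~\ref{prop:lift} are preserved by duality.
\end{proof}

\section{Representations of degree zero}\label{sec:zero}
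We now specialize to representations in $\SL_r(\C)$.

\begin{thm}\label{thm:zero}
For $g\ge2$ and $r\le4$, every irreducible holomorphic representation $\pi_1(\Sigma_g)\to\SL_r(\C)$ is unitary. There is a non-unitary irreducible holomorphic representation $\pi_1(\Sigma_2)\to\SL_{12}(\C)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:classification}, because the twelve representations have odd degree.

Let $\rho$ correspond to $\mathcal E_w$. We claim that it is Zariski dense in $\PGL_4(\C)$. Its real Zariski closure $G\subset\PU(1,3)$ is reductive, since $\rho$ is irreducible. So $G$ is stable under a Cartan involution of $\PU(1,3)$. Let $\mathfrak k\oplus\mathfrak p$ be the corresponding decomposition and $o$ its base point in the ball. Then $G\cdot o$ is totally geodesic, with tangent space $\operatorname{Lie}G\cap\mathfrak p$. By nearest point projection, all the harmonic maps of $\rho$ take values in $G\cdot o$. Together they form a map from the universal cover of $X$ to the ball, which is a submersion by Step~5 in the proof of Theorem~\ref{thm:classification}. Hence $\mathfrak p\subset\operatorname{Lie}G$, and the claim follows.

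Let $a_1,b_1,a_2,b_2$ be standard generators of $\pi_1(\Sigma_2)$, and lift their images under $\rho$ to $\SL_4(\C)$. Since the degree is odd, the product of the two commutators is $\pm\sqrt{-1}\cdot\id$, which acts as $-1$ on $\Lambda^2\C^4$. Next send $a_1,b_1,a_2,b_2$ to the unit quaternions $\mathbf i,\mathbf j,1,1$ in $\mathrm{SU}(2)$. The product of the commutators is $-1$, and we obtain a projective representation $\tau$ with finite image. The two signs cancel on $\Lambda^2\C^4\otimes\C^2$, which gives a representation
\[
\rho':\pi_1(\Sigma_2)\longrightarrow\SL_{12}(\C).
\]

The group $\rho(\ker\tau)$ is still Zariski dense. By Burnside's theorem, $\rho'(\ker\tau)$ spans $\End(\Lambda^2\C^4)\otimes\id$. The algebra spanned by the image of $\rho'$ then also contains $\id\otimes\,\mathbf i$ and $\id\otimes\,\mathbf j$. So it is the full matrix algebra, and $\rho'$ is irreducible.

The tensor product of the harmonic metrics is harmonic. Its form $\theta$ on $X_U$ is the image of that of $\rho$ under the injective Lie algebra map $\mathfrak{sl}_4\to\mathfrak{sl}_{12}$. It is therefore nonzero on the fibers and satisfies the equations of Proposition~\ref{prop:lift}. Thus $\rho'$ is non-unitary and holomorphic.
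\end{proof}

\appendix
\section{Bundles on a curve of genus two}
Let $C$ be a curve of genus two. We prove the two lemmas on vector bundles used in Sections~\ref{sec:classification} and~\ref{sec:existence}.

\begin{lem}\label{lem:app-stable}
Let $0\to T_C(p)\to B\to W\to0$ be an extension with $W$ polystable of degree zero. Suppose that it splits over no stable summand of $W$. Then every nonzero subsheaf of $B$ has degree at most $-1$, and the Higgs bundle $\OO_C\oplus B$ defined by $T_C\subset B$ is stable.
\end{lem}

\begin{proof}
Let $0\ne B'\subset B$. Its image in $W$ has degree at most zero. If $B'\cap T_C(p)\ne0$, then $\deg B'\le-1$. Otherwise $B'$ embeds in $W$. If it had degree zero, its image would be a direct summand of $W$ over which the extension splits. This proves the first assertion.

Put $r=1+\rank B$, so that $\OO_C\oplus B$ has slope $-1/r$. Let $E'$ be a nonzero Higgs subsheaf of rank less than $r$. If $E'\not\subset B$, then $E'$ contains the nonzero sheaf $\theta(E'\otimes T_C)\subset B$. So in all cases $E'\cap B\ne0$, while $E'/(E'\cap B)\subset\OO_C$. Hence $\deg E'\le-1$, and the slope of $E'$ is at most $-1/(r-1)<-1/r$.
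\end{proof}

\begin{lem}\label{lem:app-supply}
Let $w\in C$ be a Weierstrass point. There are nontrivial $\iota$-linearized stable bundles $W$ of degree zero with
\[
H^1(W)^\iota=0,\qquad H^1(W^\vee\otimes T_C(w))^\iota\ne0,
\]
including one of rank one and infinitely many pairwise non-isomorphic ones of rank two.
\end{lem}

\begin{proof}
Number the Weierstrass points $w_1,\dots,w_6$ with $w=w_6$. We use the following local description of a double cover $x=u^2$. The invariant holomorphic vector fields are generated by $u\partial_u=2x\partial_x$. If a simple pole at $u=0$ is allowed, they are generated by $\partial_x$.

\smallskip
\noindent\emph{Rank one.}
Take $W=\OO_C(w_1-w_2)$ with its natural linearization. Its sheaf of invariant sections on $\mathbb P^1=C/\iota$ is $\OO(-1)$, so $H^1(W)^\iota=0$. The invariant sections of $T_C(w+w_2-w_1)$ are the vector fields on $\mathbb P^1$ vanishing at the images of $w_1,w_3,w_4,w_5$. They form $\OO(-2)$, which has $h^1=1$.

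\smallskip
\noindent\emph{Rank two.}
Let $Y\to\mathbb P^1$ be the genus one double cover branched at the images of $w_1,\dots,w_4$, and let $C'$ be the normalization of $C\times_{\mathbb P^1}Y$. The projection $q:C'\to C$ is an \'etale double cover. The projection $e:C'\to Y$ is the quotient by $\iota'=(\iota,\id)$, and it is ramified at the four points over $w_5$ and $w_6$.

For $L\in\operatorname{Pic}^0(Y)$ with $L^2\not\simeq\OO_Y$, put $W=q_*e^*L$, linearized by $\iota'$. Then $q^*W\simeq e^*L\oplus e^*L^{-1}$. The map $e^*$ is injective on $\operatorname{Pic}^0(Y)$, because $e$ is a ramified double cover. So the two summands are non-isomorphic and are exchanged by the deck transformation of $q$. It follows that $W$ is stable of degree zero and determines $L$ up to inversion. Moreover,
\[
H^1(W)^\iota=H^1(Y,L)=0.
\]
The invariant sections of $T_{C'}(q^*w)$ form the line bundle $T_Y(-y-y')$, where $y,y'\in Y$ lie over the image of $w_5$. Hence
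\[
H^1(W^\vee\otimes T_C(w))^\iota=H^1\bigl(Y,L^{-1}\otimes T_Y(-y-y')\bigr),
\]
which has dimension two.
\end{proof}

\end{document}
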